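\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{fac}[defn]{Fact}
\newtheorem*{main}{Theorem \ref{main}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hs}{\mathcal{H}}

\title{A short proof of the uniqueness of Sasaki-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a compact Sasakian manifold without non-trivial Hamiltonian holomorphic vector fields carries at most one Sasaki-Einstein metric. It rests on the Aubin-Yau theorem and the Bochner formula, and uses neither a continuity path from the Einstein metric nor pluripotential theory.
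\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of uniqueness for Sasaki-Einstein metrics. Bando and Mabuchi \cite{BM} proved that a K\"ahler-Einstein metric on a Fano manifold is unique up to automorphisms, and Cho, Futaki and Ono \cite{CFO} treated toric Sasakian manifolds. We reprove the following theorem of Sekiya \cite{Se}, which was found independently by Nitta \cite{Ni}. As in those papers, the Reeb field and the transverse holomorphic structure are fixed, and a metric is represented by its transverse K\"ahler form.

\begin{thm}\label{main}
Let $(S,\xi,\eta,\Phi)$ be a compact Sasakian manifold on which every Hamiltonian holomorphic vector field is trivial. Then any two Sasaki-Einstein metrics $\omega_0$, $\omega_1$ on $S$ are equal.
\end{thm}

Two kinds of proof are known. The first \cite{Se,Ni,NS} follows Bando and Mabuchi and deforms each Einstein metric along a continuity path. It needs Yau's theorem, the monotonicity of energy functionals, a diameter bound, a Green function bound and higher order estimates along the path. The second joins the two metrics by a weak geodesic. The simplest version we know is Berndtsson's \cite{B2}, carried over to cones by Donaldson and Sun \cite{DS}; see also \cite{BBGZ,Li,vC}. It needs the Monge-Amp\`ere energy of non-smooth potentials, their regularization, and an analysis of the equality case of a convexity theorem at low regularity. Both methods also give uniqueness modulo automorphisms when vector fields are present, which we do not discuss.

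Our proof goes through one inequality. Let $\omega_0$ and $\omega_1=\omega_0+\ddb u$ have volume forms $\mu_0$, $\mu_1$ of total mass one. If $\Ric^T(\omega_j)\geq s\omega_j$ for $j=0,1$ and some $s>0$, then
\begin{equation}\label{key}
\int_S e^{-su}\mu_0\;\int_S e^{su}\mu_1\leq 1 .
\end{equation}
For two Einstein metrics and $s=1$ this is an equality. If they were different, an explicit perturbation of $\omega_0$ and $s$, found by solving one linear equation, would violate (\ref{key}).

The main point is that (\ref{key}) can be proved with a path of potentials which is just a supremum of countably many smooth functions affine in time. These functions solve Monge-Amp\`ere equations with the sign of \emph{negative} Einstein constant, where the Aubin-Yau theorem gives existence with no obstruction. That theorem is the only nonlinear result we quote. From the solutions we use just the maximum principle and the total volume (Lemmas \ref{max} and \ref{slope}). We never differentiate the path in space, and we need no equation for it.

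Several ingredients are borrowed. Lemma \ref{bochner} is Futaki's eigenvalue estimate, in the Sasakian form of \cite{FOW}. Proposition \ref{concave} is an easy case of Berndtsson's convexity theorem \cite{B1,B2}. We include the proofs of both. Equation (\ref{MA}) comes from Berman's approximation of envelopes \cite{Be}; see \cite{GLZ} for the envelope of a minimum of two potentials. The path imitates the description of geodesics as Legendre transforms of envelopes \cite{RW,DR}, and Lemma \ref{slope} is a one-sided substitute for the conservation law along geodesics in \cite{B3}. On a Fano manifold, (\ref{key}) also follows by adding two Moser-Trudinger inequalities of Ding-Tian type \cite{DT}. Perturbing to first order instead of proving strict convexity is an idea of Berman and Berndtsson \cite{BB}. Our contribution is the direct proof of (\ref{key}) and the short passage from it to Theorem \ref{main}.

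\section{Sasakian manifold}

We fix notation, referring to \cite{BG,FOW} for background. Let $(S,\xi,\eta,\Phi)$ be a compact connected Sasakian manifold of dimension $2m+1$. It is covered by foliation charts $(x,z^1,\dots,z^m)$ in which $\xi=\partial/\partial x$, and the $z$-coordinates change holomorphically. A function or form is \emph{basic} if it is locally pulled back from the $z$-space. On basic forms we write $\partial,\dbar$ for $\partial_B,\dbar_B$, and positivity of a basic $(1,1)$-form refers to the $z$-space. A closed positive basic form $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$ has the transverse Ricci form
\[
\Ric^T(\omega)=-\ddb\log\det(g_{i\bar j}).
\]

Let $\K$ be the set of positive forms $(m+1)d\eta+\ddb\varphi$, where $\varphi$ is a smooth real basic function. For $\omega\in\K$ put
\[
\Hs(\omega)=\{\psi \text{ smooth, real and basic}\mid \omega+\ddb\psi>0\}.
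\]
Let $\eta'$ be the contact form of a Sasakian structure with the same Reeb field and transverse holomorphic structure. Then $\eta'-\eta$ is basic, so $\omega=(m+1)d\eta'$ lies in $\K$ by the basic $\partial\dbar$-lemma \cite{EK}. The factor $m+1$ is chosen so that this structure is Einstein exactly when
\[
\Ric^T(\omega)=\omega .
\]
We call such an $\omega\in\K$ a Sasaki-Einstein metric.

\begin{defn}[\cite{FOW}]\label{ham}
A complex vector field $X$ on $S$ is Hamiltonian holomorphic if it projects to a holomorphic vector field in each foliation chart and $\eta(X)$ is a basic function with $2\dbar(\eta(X))=-i_Xd\eta$. It is trivial if it is a constant multiple of $\xi$.
\end{defn}

\section{Basic forms and the Bochner formula}

If $\alpha$ is a basic $(2m-1)$-form, then $\alpha\wedge d\eta=0$ for reasons of degree, and the Stokes theorem gives
\begin{equation}\label{stokes}
\int_S d\alpha\wedge\eta=0 .
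\end{equation}
In particular $V=\int_S\omega^m\wedge\eta$ is the same for all $\omega\in\K$, and $\mu_\omega=V^{-1}\omega^m\wedge\eta$ is a probability measure.

Let $\nu$ be a probability measure whose density with respect to $\mu_\omega$ is smooth, positive and basic. In a foliation chart $\nu$ is $e^{-w(z)}$ times Lebesgue measure, and $\Ric(\nu):=\ddb w$ is a global basic form. For example, $\Ric(\mu_\omega)=\Ric^T(\omega)$. Assume $\Ric(\nu)>0$, and take norms with respect to $\nu$ and the transverse K\"ahler metric $g_{i\bar j}=w_{i\bar j}$.

For a transverse vector field $Y=Y^i(z)\partial_i$ and a smooth complex basic function $f$, set
\[
\delta Y=-\partial_iY^i+w_iY^i,\qquad X_f=g^{i\bar j}f_{\bar j}\,\partial_i,\qquad \square f=\delta X_f .
\]
Write $\nu=\sigma\wedge\eta$ with $\sigma$ basic. Then $(\delta Y)\sigma=-d(i_Y\sigma)$, so $\int_S(\delta Y)\nu=0$ by (\ref{stokes}). Taking $Y=\bar hX_f$ gives $(\square f,h)=(\dbar f,\dbar h)$. Thus $\square$ is symmetric, non-negative and transversally elliptic, and its kernel consists of the constants. By the linear theory of such operators \cite{EK}, the basic $L^2$ functions have an orthonormal basis of smooth eigenfunctions, and $\square-\lambda$ is bijective on smooth basic functions unless $\lambda$ is an eigenvalue.

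\begin{lem}\label{bochner}
If $\square f=f$, then $X_f$ is holomorphic. Moreover, every smooth real basic function $f$ satisfies
\[
\Var_\nu(f):=\int_Sf^2\nu-\Big(\int_Sf\nu\Big)^2\leq\int_S|\dbar f|^2\nu .
\]
\end{lem}

\begin{proof}
Put $X=X_f$ and $Y^i=\overline{X^j}\,\partial_{\bar j}X^i$. Differentiating $\square f=-\partial_iX^i+w_iX^i$ and using $w_{i\bar j}X^i=f_{\bar j}$, we find
\[
\overline{X^j}\,\partial_{\bar j}\square f=\delta Y+\partial_{\bar j}X^i\;\overline{\partial_{\bar i}X^j}+|\dbar f|^2 .
\]
At the center of normal coordinates $\partial_{\bar j}X^i=f_{\bar i\bar j}$ is symmetric in $i,j$, so the middle term is $|\dbar X|^2$. Integration gives
\[
\|\square f\|^2=\|\dbar X\|^2+\|\dbar f\|^2 .
\]
If $\square f=\lambda f$, this reads $(\lambda^2-\lambda)\|f\|^2=\|\dbar X\|^2$. The first claim follows. It also follows that every non-zero eigenvalue is at least $1$, which is the second claim.
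\end{proof}

The hypothesis on vector fields enters only through the next lemma.

\begin{lem}\label{linear}
Suppose that every Hamiltonian holomorphic vector field on $S$ is trivial. Let $\omega_0$ be a Sasaki-Einstein metric with Laplacian $\Delta f=g^{i\bar j}f_{i\bar j}$. Then $\Delta+1$ is bijective on smooth real basic functions.
\end{lem}

\begin{proof}
For $\nu=\mu_{\omega_0}$ we have $\Ric(\nu)=\omega_0$ and $\square=-\Delta$, a real operator. It suffices to show that $\square h=h$ implies $h=0$. By Lemma \ref{bochner}, $X=X_h$ is holomorphic. Writing $(m+1)d\eta=\omega_0+\ddb\varphi$, we get
\[
i_Xd\eta=\dbar k,\qquad k=\tfrac{\sqrt{-1}}{m+1}\,(h+X\varphi).
\]
So the lift of $X$ to $S$ on which $\eta$ takes the value $-k/2$ is Hamiltonian holomorphic. Hence $X=0$, $h$ is constant, and $h=\square h=0$.
\end{proof}

\section{A concave functional on compact Sasakian manifolds}

We now apply Lemma \ref{bochner} along a path of potentials.

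\begin{prop}\label{concave}
Let $\omega\in\K$ satisfy $\Ric^T(\omega)\geq s\omega$ with $s>0$. Let $(\psi_a,\tau_a)$ be a countable family in $\Hs(\omega)\times\mathbb R$ such that $\varphi_t=\sup_a(\psi_a+t\tau_a)$ is bounded on $S\times[0,1]$. Then
\[
F(t)=\log\int_Se^{-s\varphi_t}\mu_\omega
\]
is concave on $[0,1]$.
\end{prop}

\begin{proof}
Concavity is preserved under pointwise limits. By dominated convergence we may therefore assume that the family is finite. We may then replace $\varphi_t$ by $k^{-1}\log\sum_ae^{k(\psi_a+t\tau_a)}$, which converges to it uniformly as $k\to\infty$.

In a foliation chart let $e^{-w_0}$ and $e^{-w}$ be the densities of $\mu_\omega$ and $e^{-s\varphi_t}\mu_\omega$. Then
\[
w(z,t)=\frac sk\log\sum_a\exp\Big(\frac ks\,(w_0+s\psi_a+st\tau_a)\Big).
\]
Each $w_0+s\psi_a$ is strictly plurisubharmonic, because $\ddb w_0\geq s\omega$. The function $\log\sum_a e^{y_a}$ is convex with positive partial derivatives. Hence $w(z,\zeta+\bar\zeta)$ is plurisubharmonic in $(z,\zeta)\in\mathbb C^m\times\mathbb C$, and strictly so in $z$. The determinant of its complex Hessian is non-negative, which means
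\[
\ddot w\geq w^{i\bar j}\dot w_i\dot w_{\bar j}=|\dbar\dot w|^2 .
\]
Here dots denote $t$-derivatives, $\dot w=s\dot\varphi_t$ is a global basic function, and the norm is that of $\Ric(\nu_t)>0$ for the probability measure $\nu_t=e^{-F(t)-s\varphi_t}\mu_\omega$. Lemma \ref{bochner} now gives
\[
F''(t)=\Var_{\nu_t}(\dot w)-\int_S\ddot w\,\nu_t\leq0 .\qedhere
\]
\end{proof}

\section{Monge-Amp\`ere equation}

In this section we prove (\ref{key}). We use the transverse form of the theorem of Aubin \cite{Au} and Yau \cite{Y}.

\begin{fac}\label{AY}
Let $\omega\in\K$, let $\beta>0$ and let $G$ be a smooth real basic function. Then there is $\psi\in\Hs(\omega)$ with $(\omega+\ddb\psi)^m=e^{\beta\psi+G}\omega^m$.
\end{fac}

The passage to foliations goes back to El Kacimi-Alaoui \cite{EK}. A detailed proof for $\beta=1$ is given in \cite[Theorem 4.8]{Ma}, and the general case follows on replacing $\omega,\psi$ by $\beta\omega,\beta\psi$. No curvature assumption is involved: with this sign of $\beta$ the $C^0$-estimate is immediate from the maximum principle.

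Throughout the section $\omega_0$ and $\omega_1=\omega_0+\ddb u$ are arbitrary elements of $\K$. We put $\mu_j=\mu_{\omega_j}$ and $C=\max_S|u|$.

\subsection{Construction of a path}

For each positive integer $\beta$ and each $\tau\in\mathbb Q$, Fact \ref{AY} gives a solution $\psi=\psi_{\beta,\tau}\in\Hs(\omega_0)$ of
\begin{equation}\label{MA}
(\omega_0+\ddb\psi)^m=e^{\beta\psi}\omega_0^m+e^{\beta(\psi+\tau-u)}\omega_1^m .
\end{equation}

\begin{lem}\label{max}
The solution satisfies $\psi\leq0$, $\psi+\tau\leq u$ and
\begin{equation}\label{mass}
\int_Se^{\beta\psi}\mu_0+\int_Se^{\beta(\psi+\tau-u)}\mu_1=1 .
\end{equation}
\end{lem}

\begin{proof}
At a maximum point of $\psi$ we have $0<\omega_0+\ddb\psi\leq\omega_0$, so (\ref{MA}) gives $e^{\beta\psi}\leq1$ there. At a maximum point of $\psi-u$ we have $0<\omega_0+\ddb\psi\leq\omega_1$, so $e^{\beta(\psi+\tau-u)}\leq1$ there. Integrating (\ref{MA}) against $V^{-1}\eta$ gives (\ref{mass}).
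\end{proof}

Let $\mathcal A\subset\Hs(\omega_0)\times\mathbb R$ be the countable set consisting of all the pairs $(\psi_{\beta,\tau},\tau)$ together with $(0,-C)$ and $(u-C,C)$. Define
\[
\varphi_t=\sup_{(\psi,\tau)\in\mathcal A}(\psi+t\tau),\qquad 0\leq t\leq1 .
\]
Every pair in $\mathcal A$ satisfies $\psi\leq0$ and $\psi+\tau\leq u$, and hence $\psi+t\tau\leq tu$. The two added pairs give a lower bound, so
\[
\max\{-Ct,\;u-C(1-t)\}\leq\varphi_t\leq tu .
\]
Thus $\varphi_0=0$ and $\varphi_1=u$. For $0<t<1$ the difference quotients at the two ends,
\[
p_t=\frac{\varphi_t}{t},\qquad q_t=\frac{u-\varphi_{1-t}}{t},
\]
are Borel functions with values in $[-C,C]$.

\subsection{Estimates along the path}

\begin{lem}\label{slope}
For $0<t<1$ we have $\int_Sq_t\,\mu_1\leq\int_Sp_t\,\mu_0$.
\end{lem}

\begin{proof}
Fix $\tau\in\mathbb Q$ and let $\psi=\psi_{\beta,\tau}$. The inequalities $\psi+t\tau\leq\varphi_t$ and $\psi+(1-t)\tau\leq\varphi_{1-t}$ can be written as
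\[
\psi\leq t(p_t-\tau),\qquad \psi+\tau-u\leq t(\tau-q_t).
\]
Together with Lemma \ref{max} they give
\[
1\leq\int_S\min\{1,e^{\beta t(p_t-\tau)}\}\,\mu_0+\int_S\min\{1,e^{\beta t(\tau-q_t)}\}\,\mu_1 .
\]
The functions $p_t,q_t$ do not depend on $\beta$. Letting $\beta\to\infty$, we obtain $1\leq\mu_0(p_t\geq\tau)+\mu_1(q_t\leq\tau)$, that is,
\[
\mu_1(q_t>\tau)\leq\mu_0(p_t\geq\tau).
\]
Both sides are monotone in $\tau$, so this holds for all but countably many real $\tau$. Integrating over $-C\leq\tau\leq C$ gives $C+\int_Sq_t\mu_1\leq C+\int_Sp_t\mu_0$.
\end{proof}

\begin{prop}\label{ineq}
If $s>0$ and $\Ric^T(\omega_j)\geq s\omega_j$ for $j=0,1$, then
\[
\int_S e^{-su}\mu_0\;\int_S e^{su}\mu_1\leq 1 .
\]
\end{prop}

\begin{proof}
Put
\[
F_0(t)=\log\int_Se^{-s\varphi_t}\mu_0,\qquad F_1(t)=\log\int_Se^{-s(\varphi_{1-t}-u)}\mu_1 .
\]
Both vanish at $t=0$, and both are concave by Proposition \ref{concave}. For $F_1$ we apply that proposition to $\omega_1$ and the pairs $(\psi+\tau-u,-\tau)$ with $(\psi,\tau)\in\mathcal A$. Since $|p_t|,|q_t|\leq C$, we have
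\[
F_0(t)=-st\int_Sp_t\,\mu_0+O(t^2),\qquad F_1(t)=st\int_Sq_t\,\mu_1+O(t^2).
\]
By concavity and Lemma \ref{slope},
\[
F_0(1)+F_1(1)\leq\frac{F_0(t)+F_1(t)}{t}\leq O(t).
\]
Letting $t\to0$ gives $F_0(1)+F_1(1)\leq0$, which is the assertion.
\end{proof}

\section{Proof of main theorem}

\begin{main}
Let $(S,\xi,\eta,\Phi)$ be a compact Sasakian manifold on which every Hamiltonian holomorphic vector field is trivial. Then any two Sasaki-Einstein metrics $\omega_0$, $\omega_1$ on $S$ are equal.
\end{main}

\begin{proof}
Let $\mu_j=\mu_{\omega_j}$, and define a basic function $u$ by $\mu_1=e^{-u}\mu_0$. Taking Ricci forms gives $\omega_1=\omega_0+\ddb u$. Since $\omega_1>0$ and $S$ is compact, there is $c>1$ with $\omega_0+c\ddb u>0$. By Lemma \ref{linear} there is a smooth real basic function $f$ with
\begin{equation}\label{f}
\Delta f+f=-cu ,
\end{equation}
where $\Delta$ is the Laplacian of $\omega_0$.

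For small $\varepsilon>0$ put $\omega'=\omega_0+\varepsilon\ddb f\in\K$ and $s=1-\varepsilon$. Then
\[
\mu_{\omega'}=\big(1+\varepsilon\Delta f+O(\varepsilon^2)\big)\mu_0
\]
with error term in $C^2$, and therefore
\begin{align*}
\Ric^T(\omega')-s\omega'
&=\varepsilon\big(\omega_0-\ddb(\Delta f+f)\big)+O(\varepsilon^2)\\
&=\varepsilon\big(\omega_0+c\ddb u\big)+O(\varepsilon^2).
\end{align*}
This is positive for small $\varepsilon$. Also $\Ric^T(\omega_1)=\omega_1\geq s\omega_1$. So Proposition \ref{ineq} applies to $\omega'$ and $\omega_1=\omega'+\ddb u'$, where $u'=u-\varepsilon f$.

We have $su'=u-\varepsilon(u+f)+O(\varepsilon^2)$, and integrating (\ref{f}) gives $\int_Sf\mu_0=-c\int_Su\,\mu_0$. Using $\mu_1=e^{-u}\mu_0$, we find that, up to $O(\varepsilon^2)$,
\begin{align*}
\int_Se^{-su'}\mu_{\omega'}&=1+\varepsilon\int_S(u+f+\Delta f)\,\mu_1=1-\varepsilon(c-1)\int_Su\,\mu_1,\\
\int_Se^{su'}\mu_1&=1-\varepsilon\int_S(u+f)\,\mu_0=1+\varepsilon(c-1)\int_Su\,\mu_0 .
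\end{align*}
The product of the left hand sides is at most $1$ for all small $\varepsilon>0$. As $c>1$, this forces
\[
\int_Su\,(1-e^{-u})\,\mu_0=\int_Su\,\mu_0-\int_Su\,\mu_1\leq0 .
\]
But $u(1-e^{-u})>0$ wherever $u\neq0$. Hence $u=0$ and $\omega_0=\omega_1$.
\end{proof}

\end{document}
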